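\documentclass{article}
\usepackage{latexsym,amsthm,amsmath,amssymb}

\newcommand{\pp}{\hat{\varphi}}
\newcommand{\sat}{{\rm sat}}
\newcommand{\mc}{{\rm mc}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\CSPA}{\mbox{\textsc{CSP}$(\Gamma)$\textsc{-A}}}
\newcommand{\coll}{\mbox{${\rm NP}\subseteq{\rm coNP/poly}$}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Optimal Compression of Max-SAT, Max-Cut and Boolean Max-CSP Parameterized above Tight Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many constraint satisfaction problems have kernels with $O(k)$ variables when the parameter $k$ is the excess over a tight lower bound. For the standard examples, the best bounds on the size of these kernels have been quadratic in $k$ or worse. We show that an integer polynomial of degree $r$ on the Boolean cube, with mean zero and maximum less than $k$, can be described by $\tO(k^{2r/(r+1)})$ bits, although it may have $\Omega(k^2)$ terms. The description is computed and decoded in deterministic polynomial time.

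We use this to find the optimal compression size for the main problems of the area. For $r\ge2$, Max-$r$-SAT and Max-$r$-Lin2 above average can be compressed to $\tO(k^{2r/(r+1)})$ bits. Max-Cut above $m/2$, Max-Cut above the Edwards-Erd\H{o}s bound, and Max-SAT with bounded clause length above the golden ratio bound can be compressed to $\tO(k^{4/3})$ bits. None of these exponents can be lowered unless \coll. We also determine the exponent for every language of Boolean predicates applied to literals whose sparsest predicates include one of degree at least two. Finally, we prove a dichotomy for all finite Boolean languages in which constraints may repeat variables: deciding whether the tight bound can be exceeded by $k$ is either fixed-parameter tractable or NP-hard for $k=1$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $F$ be a CNF formula with $m$ clauses, counted with multiplicity, and let $\sat(F)$ be the largest number of them that can hold together. We always have $\sat(F)\ge m/2$. If every clause has exactly $r$ variables, then $\sat(F)\ge(1-2^{-r})m$. If $F$ is \emph{unit-conflict free (UCF)}, meaning that it never contains both $(x)$ and $(\bar x)$, then $\sat(F)\ge\pp m$ for $\pp=(\sqrt5-1)/2$, by a theorem of Lieberherr and Specker \cite{LS}. None of the three constants can be increased.

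Such a bound exists for every \emph{language}, that is, every finite non-empty set $\Gamma$ of non-empty Boolean relations. A \emph{$\Gamma$-formula} is a multiset of constraints, each applying a relation of $\Gamma$ to distinct variables. Let $\tau=\tau(\Gamma)$ be the largest number such that $\sat(F)\ge\tau m$ for all $\Gamma$-formulas $F$ with $m$ constraints. Lieberherr \cite{Lie} showed how to determine it. Following Mahajan and Raman \cite{MR}, we take the excess over this bound as the parameter.

\begin{quote}
{\bfseries \CSPA}\\
\emph{Instance:} A $\Gamma$-formula $F$ with $m$ constraints.\\
\emph{Parameter:} An integer $k\ge0$.\\
\emph{Question:} Is $\sat(F)\ge\tau(\Gamma)m+k$?
\end{quote}

If $\Gamma$ consists of the clauses of length exactly $r$, this is Max-$r$-SAT above average. If it consists of the parity equations on at most $r$ variables, it is Max-$r$-Lin2 above average. If $\Gamma=\{x\ne y\}$, it is Max-Cut above $m/2$. The golden ratio problem is the following.

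\begin{quote}
{\bfseries\textsc{$r$-SAT-A($\pp m$)}}\\
\emph{Instance:} A UCF formula $F$ with $m$ clauses, each of length at most $r$.\\
\emph{Parameter:} An integer $k\ge0$.\\
\emph{Question:} Is $\sat(F)\ge\pp m+k$?
\end{quote}

Crowston, Gutin, Jones and Yeo \cite{CGJY} gave a kernel with $O(k)$ variables for this problem, with no restriction on clause length, and thereby proved a conjecture from \cite{MR}. Alon et al.\ \cite{AGKSY} reduced Max-$r$-SAT above average to $O(k^2)$ constraints. Crowston et al.\ \cite{CFG} and Kim and Williams \cite{KW} brought the number of variables down to $O(k)$. For connected simple graphs with $n$ vertices, Max-Cut has the stronger Edwards-Erd\H{o}s bound $m/2+(n-1)/4$. Above this bound the problem is fixed-parameter tractable \cite{CJM} and has a kernel with $O(k)$ vertices \cite{EM}.

These results leave two general questions.

The first is how small an instance can be made. A kernel with $O(k)$ variables may have $\Omega(k^2)$ constraints. To our knowledge, no subquadratic upper bound and no superlinear lower bound on the number of bits was known for any of the problems above. When the parameter is the number of variables, Jansen and W{\l}odarczyk \cite{JW} showed that the evident encoding of a Boolean Max-CSP by its polynomial is essentially optimal. Above a tight bound the situation turns out to be different. We prove that for $r\ge2$ the optimal size is
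\[
k^{2r/(r+1)+o(1)}
\]
bits for Max-$r$-SAT and Max-$r$-Lin2 above average. It is $k^{4/3+o(1)}$ bits for \textsc{$r$-SAT-A($\pp m$)} and for both versions of Max-Cut. The lower bounds assume that NP is not contained in coNP/poly. These are cases of Theorem~\ref{thm:exp}.

The second question is which problems are tractable above a tight bound at all. Mahajan, Raman and Sikdar \cite{MRS} asked for a characterization. Theorem~\ref{thm:dich} gives one for Boolean Max-CSP when constraints may repeat variables. Not every language is tractable: for $\Gamma=\{x,\ \bar x,\ x\wedge y,\ \bar x\vee\bar y\}$ we have $\tau=1/2$, and the case $k=1$ is NP-hard.

The exponent $2r/(r+1)$ is familiar from the Bohnenblust-Hille inequality \cite{BH,DMP}. That inequality implies that an integer polynomial $f$ of degree $r$ with $|f|\le k$ on $\{-1,1\}^n$ has $O(k^{2r/(r+1)})$ terms. In a maximization problem we know only that $f\le k$, and then the conclusion is false. For example, $-\sum_{u<v}z_uz_v$ has $\binom n2$ terms and maximum at most $n/2$. Our main technical result, Theorem~\ref{thm:code}, says that under the one-sided hypothesis all but $\tO(k^{2r/(r+1)})$ coefficients can be \emph{deduced} from the others. We predict the coefficients one at a time, and we turn every wrong prediction into a gain over the mean.

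Section~\ref{sec:prelim} fixes notation and collects known facts. In Section~\ref{sec:code} we derive Theorem~\ref{thm:code} from a new lower bound on $\max f$, which is proved in Section~\ref{sec:key}. Section~\ref{sec:param} contains the parameterized results. The compression lower bounds are proved in Section~\ref{sec:lower}, and Section~\ref{sec:disc} discusses what remains open.

\section{Further Terminology, Notation and Known Results}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and $\tO(\cdot)$ hides powers of $\log k$. Languages and degrees are fixed, and implicit constants may depend on them. The size of a maximum cut of a graph $G$ is $\mc(G)$.

All polynomials are multilinear. Their variables are either \emph{signs}, with values $\pm1$, or \emph{bits}, with values $0,1$, and $\max f$ is taken over these values. By multilinearity, $f\le\max f$ holds on the whole solid cube. An \emph{$r$-polynomial} is a polynomial
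\[
f(z)=\sum_{1\le|S|\le r}a_Sz_S,\qquad z_S=\prod_{v\in S}z_v,
\]
in signs, with integer coefficients $a_S$. Its mean is zero. For a set $U$ of variables, $f_U$ is the sum of the terms with $S\subseteq U$. Averaging over the other variables shows that $0\le\max f_U\le\max f$.

We use two standard inequalities for independent uniform signs $g_i$ (see \cite{OD}). Bonami's inequality states that $\|P\|_q\le(q-1)^{r/2}\|P\|_2$ for $q\ge2$ and every polynomial $P(g)$ of degree at most $r$. Hoeffding's inequality states that $\Pr[\sum c_ig_i>t]\le\exp(-t^2/(2\sum c_i^2))$ for $t>0$.

The next lemma contains, up to constants, the bounds behind the kernels of \cite{AGKSY} and \cite{CFG,KW}. We include a proof for convenience.

\begin{lemma}\label{lem:known}
There is a constant $c_r>0$ such that every $r$-polynomial $f$ in which $n$ variables occur satisfies $\max f\ge c_r(\sum_Sa_S^2)^{1/2}$ and $\max f\ge c_rn$.
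\end{lemma}
\begin{proof}
The inequalities of H\"older and Bonami give $\E|f|\ge\|f\|_2^3/\|f\|_4^2\ge3^{-r}\|f\|_2$. Since $\E f=0$, we have $\max f\ge\E|f|/2$. This is the first bound.

We prove the second by induction, the case $r=0$ being empty. Take a maximal family of disjoint $r$-sets $S_1,\dots,S_l$ with non-zero coefficients. Fix their variables one set at a time, always maximizing the conditional expectation of $f$. As a function of the variables of $S_i$, this expectation has coefficient $a_{S_i}$ at $z_{S_i}$. Its average against one of the densities $1\pm z_{S_i}$ therefore exceeds its mean by $|a_{S_i}|\ge1$. Hence $\max f\ge l$.

Now assign the $rl$ variables of these sets at random. The resulting polynomial has degree at most $r-1$, and its constant term has mean zero. Each other variable still occurs with probability at least $2^{-r}$, because a non-zero polynomial of degree at most $r$ is non-zero with at least this probability. So $\max f\ge c_{r-1}2^{-r}(n-rl)$, and the bound follows.
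\end{proof}

The \emph{degree} of a relation $R$ is the degree of its indicator polynomial. Let $g_R(p)$ be the probability that $R$ holds when its arguments equal $1$ independently with probability $p$. We call $g_R(1/2)$ the \emph{density} of $R$.

A \emph{mixture} $\pi$ is a finite list of pairs $(\lambda_i,p_i)$ of algebraic numbers with $\lambda_i>0$, $\sum\lambda_i=1$ and $p_i\in[0,1]$. Put $g_R(\pi)=\sum_i\lambda_ig_R(p_i)$. The mixture is \emph{optimal} for $\Gamma$ if $g_R(\pi)\ge\tau(\Gamma)$ for all $R\in\Gamma$, and $R$ is \emph{tight} if equality holds. The mixture is \emph{proper} if some $p_i$ lies in $(0,1)$. The following is a dual form of Lieberherr's result \cite{Lie}.

\begin{lemma}\label{lem:mix}
Every language has an optimal mixture, and $\tau(\Gamma)$ is algebraic.
\end{lemma}
\begin{proof}
Let $\tau'$ be the maximum of the least coordinate over the convex hull of the curve $p\mapsto(g_R(p))_{R\in\Gamma}$. By Carath\'eodory's theorem it is attained by a combination of at most $|\Gamma|+1$ points. By Tarski's transfer principle, all the numbers involved may be taken algebraic. A random assignment shows that $\tau\ge\tau'$.

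The minimax theorem gives a probability vector $w$ with $\sum_Rw_Rg_R(p)\le\tau'$ for all $p$. Apply each $R$ equally often to all tuples of distinct variables from a large set, giving $R$ a share close to $w_R$. An assignment with a proportion $p$ of ones satisfies a proportion $\sum_Rw_Rg_R(p)+o(1)$ of these constraints. Thus $\tau\le\tau'$.
\end{proof}

Computation in a fixed algebraic number field, including comparison, takes polynomial time.

A \emph{compression of size $b(k)$} of a parameterized problem is a polynomial-time map from instances $(I,k)$ to equivalent instances, of at most $b(k)$ bits, of some fixed decision problem. Every kernel is a compression. We say that a problem has \emph{compression exponent $\gamma$} if it has a compression of size $\tO(k^\gamma)$ and, unless \coll, has none of size $O(k^{\gamma-\delta})$ for any $\delta>0$. We need the following case of the complementary witness lemma of Dell and van Melkebeek \cite{DvM}.

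\begin{lemma}\label{lem:dvm}
Let $L,L'$ be decision problems and let $t(s)$ be polynomially bounded. Suppose that a nondeterministic polynomial-time algorithm, given at most $t(s)$ strings of length at most $s$, outputs a string of length $O(t(s)\log t(s))$ on each computation path. Suppose also that all its outputs belong to $L'$ if and only if some input string belongs to $L$. Then $L\in{\rm coNP/poly}$.
\end{lemma}

\section{Short Descriptions of Polynomials with Small Maximum}\label{sec:code}

Let $\prec$ be a linear order on the variables of an $r$-polynomial. For a variable $v$, let $\mathcal S_v$ be the family of all sets of at most $r-1$ variables preceding $v$, including the empty set. The \emph{row} of $v$ consists of the coefficients $a_{S\cup\{v\}}$ with $S\in\mathcal S_v$. The following lemma, proved in the next section, bounds $\max f$ from below in terms of the number of entries that cannot be deduced.

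\begin{lemma}\label{lem:key}
Fix $r\ge1$ and $C\ge1$. For every $k\ge2$ one can compute an integer $\Lambda=(\log k)^{O(1)}$ with the following property. Let $f$ be an $r$-polynomial on at most $Ck$ variables with $\sum a_S^2\le Ck^2$, and let $\prec$ be any order of the variables. In polynomial time one can find families $J_v\subseteq\mathcal S_v$ such that, with $\rho_v=\lceil\sqrt{|J_v|}\,\rceil$:
\begin{enumerate}
\item[(a)] $\displaystyle\max f\ge\frac1{4\Lambda^r}\sum_v\rho_v-1$;
\item[(b)] the row of $v$ can be computed in polynomial time from $\Lambda$, the order, the terms of $f$ whose variables all precede $v$, and the pairs $(S,a_{S\cup\{v\}})$ for $S$ in any family containing $J_v$.
\end{enumerate}
\end{lemma}

One order is not enough to give a short description. It bounds $\sum\rho_v$, whereas the cost of listing the exceptional entries is about $\sum\rho_v^2$. We therefore use several orders and repeatedly remove a variable that is cheap in all of them.

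\begin{theorem}\label{thm:code}
Fix $r\ge1$. Given an $r$-polynomial $f$ and $k\ge2$, a deterministic polynomial-time algorithm does one of the following:
\begin{enumerate}
\item it reports correctly that $\max f\ge k$; or
\item it finds that $f$ has $O(k)$ variables and coefficients of absolute value $O(k)$, renumbers the variables, and outputs a string of $\tO(k^{2r/(r+1)})$ bits from which $f$ can be recovered in deterministic polynomial time.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:known} we may assume that $f$ has $n\le Ck$ variables and that $\sum a_S^2\le Ck^2$, for a suitable constant $C$. Every $f_U$ satisfies the same bounds. Number the variables in binary, using $b=O(\log k)$ digits.

A \emph{pattern} is a sequence of $r-1$ pairs, each consisting of a digit position and a digit. It defines an order: the variables that match all the pairs come after those that do not, and ties are broken by number. This gives $L=(2b)^{r-1}$ orders with the following property:
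\begin{equation}\label{eq:cover}
\text{if $v\notin S$ and $|S|\le r-1$, then all of $S$ precedes $v$ in some order.}
\end{equation}
Indeed, for each $u\in S$ choose a position at which $u$ and $v$ differ, and take the digits of $v$ at these positions. Complete the pattern with any further digits of $v$.

Put $K=4L\Lambda^r(k+1)=\tO(k)$. Start with $U$ equal to the set of all variables, and repeat the following until $U$ is empty.

Apply Lemma~\ref{lem:key} to $f_U$ with each of the $L$ orders restricted to $U$. If part (a) ever shows that $\max f_U\ge k$, report that $\max f\ge k$. Otherwise, the sum of $\rho_v$ over all orders and all $v\in U$ is at most $K$. Choose $v\in U$ whose $L$ values $\rho_v$ add up to at most $K/|U|$. Let $J$ be the union of its $L$ families $J_v$. Write down $v$ and the pairs $(S,a_{S\cup\{v\}})$ for $S\in J$, and delete $v$ from $U$.

In the round with $|U|=j$ we have $|J|\le(K/j)^2$, and trivially $|J|\le j^{r-1}$. With $j_0=\lceil K^{2/(r+1)}\rceil$, the total number of pairs is at most
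\[
\sum_{j=1}^n\min\{j^{r-1},K^2/j^2\}\le j_0^r+K^2/j_0=O(K^{2r/(r+1)}).
\]
Each pair and each variable takes $O(\log k)$ bits. We also write down $n$, $b$ and $\Lambda$.

The decoder reads the rounds backwards. Suppose that it knows $f_{U\setminus\{v\}}$, where $v$ is the variable deleted from $U$. In each order, the terms of $f_U$ whose variables all precede $v$ belong to $f_{U\setminus\{v\}}$. So Lemma~\ref{lem:key}(b) gives the row of $v$ in every order. By (\ref{eq:cover}), these rows together contain all coefficients of $f_U$ that involve $v$. The decoder now knows $f_U$, and at the end it knows $f$.
\end{proof}

The bound $\pp m$ comes from a biased random assignment, and the bias is irrational. The next theorem reduces any fixed bias to the uniform case. For a polynomial $f$ in bits, write $f(p)$ for its value at $(p,\dots,p)$. This is its mean when each bit equals $1$ independently with probability $p$.

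\begin{theorem}\label{thm:bias}
Fix $r\ge1$ and an algebraic number $p\in(0,1)$. Let $f$ be an integer polynomial of degree at most $r$ in bits, and let $k\ge2$. In polynomial time one can either report correctly that $\max f\ge f(p)+k$, or find that $f-f(0)$ has $O(k)$ variables and coefficients of absolute value $k^{O(1)}$. In the second case one also obtains $\tO(k^{2r/(r+1)})$ bits from which $f-f(0)$, with its variables renumbered, can be recovered in polynomial time.
\end{theorem}
\begin{proof}
Fix an integer $Q$ with $1/Q\le p\le1-1/Q$. Starting from $(p,\dots,p)$, move the coordinates one at a time to $1/Q$ or $1-1/Q$ without decreasing $f$. This is possible because $f$ is affine in each coordinate. We reach a point $q$ with $f(q)\ge f(p)$. Then
\[
\tilde f(z)=Q^r\bigl(f(q+z/Q)-f(q)\bigr)
\]
is an $r$-polynomial with the same variables as $f$. As $q+z/Q$ lies in the solid cube, $\max\tilde f\le Q^r(\max f-f(p))$.

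Apply Theorem~\ref{thm:code} to $\tilde f$ and $Q^rk$. In its second outcome, append the $O(k)$ bits that specify $q$. Inverting the substitution recovers $f$ up to its constant term.
\end{proof}

\section{Proof of Lemma \ref{lem:key}}\label{sec:key}

We build a random point at which $f$ is large on average. Each coordinate is a fresh random sign plus a correction that depends on the earlier signs. Biasing variables according to their derivatives is a known way to beat a random assignment; see, for example, \cite{DFKO,BMO}. Here the fresh signs have a second purpose: they make the row of each variable the solution of a triangular linear system.

Let $n\le Ck$ be the number of variables, and note that $|\mathcal S_v|\le n^{r-1}$. Choose $B=k^{O(1)}$ with $B\ge Ck^2(2(Ck)^{r-1})^r$, and an integer $q=O(\log k)$ with $q\ge2$ and $2^q\ge CkB$. Put $\Lambda=4q^r$. Write
\[
f(z)=\sum_vz_vD_v(z),\qquad D_v(z)=\sum_{S\in\mathcal S_v}a_{S\cup\{v\}}z_S.
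\]
Let $g_v$ be independent uniform signs, one for each variable.

\begin{center}
\fbox{~\begin{minipage}{11cm}
\textsc{Algorithm P}

\smallskip
For each variable $v$, in the order $\prec$, define a polynomial $X_v$ in the signs $g$ as follows.
\begin{enumerate}
\item For every $S\in\mathcal S_v$, compute
\[
c_{v,S}=\Lambda^{|S|}\,\E\bigl[g_S\,D_v(X/\Lambda)\bigr].
\]
\item Let $J_v=\{S\in\mathcal S_v:|c_{v,S}|\ge1/2\}$ and $\rho_v=\lceil\sqrt{|J_v|}\,\rceil$.
\item Let $X_v=g_v+P_v$, where $P_v=0$ if $J_v$ is empty, and otherwise
\[
P_v=\frac1{\rho_v}\sum_{S\in J_v}{\rm sign}(c_{v,S})\,g_S.
\]
\end{enumerate}
\end{minipage}~}
\end{center}

Step 1 involves only those $X_u$ with $u\prec v$, so the definition is not circular. The polynomial $P_v$ has degree at most $r-1$, depends only on the signs $g_u$ with $u\prec v$, and satisfies $\E P_v^2\le1$. The expectations in Step 1 are computed exactly, by expanding products of at most $r-1$ polynomials $X_u$. The non-zero coefficients of $P_u$ are $\pm1/\rho_u$, so the numbers stay short and the algorithm runs in polynomial time.

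\medskip
\noindent{\bf Proof of (a).}
Since $g_v$ has mean zero and is independent of $D_v(X/\Lambda)$, for non-empty $J_v$ we have
\[
\E\bigl[X_vD_v(X/\Lambda)\bigr]=\frac1{\rho_v}\sum_{S\in J_v}\frac{|c_{v,S}|}{\Lambda^{|S|}}
\ge\frac{|J_v|}{2\rho_v\Lambda^{r-1}}\ge\frac{\rho_v}{4\Lambda^{r-1}}.
\]
The last step uses $|J_v|\ge(\rho_v-1)^2+1\ge\rho_v^2/2$. For empty $J_v$ both ends of this inequality are zero. Summing over $v$ gives
\begin{equation}\label{eq:gain}
\E f(X/\Lambda)\ge\frac1{4\Lambda^r}\sum_v\rho_v.
\end{equation}

By Bonami's inequality, $\|X_v\|_q\le1+q^r\le\Lambda/2$. Markov's inequality gives $\Pr[|X_v|>\Lambda]\le2^{-q}$. If all $|X_v|\le\Lambda$, then $f(X/\Lambda)\le\max f$. In every case $|X_v|\le2n^{r-1}$, and $\sum|a_S|\le\sum a_S^2\le Ck^2$, so $|f(X/\Lambda)|\le B$. Therefore
\[
\E f(X/\Lambda)\le\max f+n2^{-q}B\le\max f+1.
\]
Together with (\ref{eq:gain}), this proves (a).

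\medskip
\noindent{\bf Proof of (b).}
Order sets of variables by declaring $T<S$ if the $\prec$-last element of their symmetric difference belongs to $S$. With $X_T=\prod_{u\in T}X_u$, we claim that
\begin{equation}\label{eq:tri}
\E[g_SX_T]=0\quad\text{if }T<S,\qquad\qquad\E[g_SX_S]=1.
\end{equation}
We use induction on $|S|$, the case $S=\emptyset$ being clear. Let $T\le S$ and let $u$ be the last element of $S\cup T$. Then $u\in S$. If $u\notin T$, then $g_u$ is independent of all other factors and the expectation is zero. If $u\in T$, then averaging $g_uX_u=1+g_uP_u$ over $g_u$ gives $1$. In this case $\E[g_SX_T]=\E[g_{S\setminus\{u\}}X_{T\setminus\{u\}}]$, and induction applies.

By (\ref{eq:tri}), for every $S\in\mathcal S_v$,
\begin{equation}\label{eq:dec}
c_{v,S}=a_{S\cup\{v\}}+\sum_{T\in\mathcal S_v,\ T>S}\Lambda^{|S|-|T|}\,\E[g_SX_T]\,a_{T\cup\{v\}}.
\end{equation}
The polynomials $X_u$ with $u\prec v$ depend only on the terms of $f$ whose variables all precede $v$. The decoder can therefore compute them by Algorithm P, and with them all the expectations in (\ref{eq:dec}).

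It then goes through the sets $S\in\mathcal S_v$ in decreasing order, so that the sum in (\ref{eq:dec}) is known when $S$ is reached. If $S$ is in the given family, then $a_{S\cup\{v\}}$ is given too. Otherwise $S\notin J_v$ and $|c_{v,S}|<1/2$. Hence $a_{S\cup\{v\}}$ is the unique integer at distance less than $1/2$ from the negative of the sum. This proves (b). \qed

\medskip
For $r\ge2$, the exponent in Theorem~\ref{thm:code} is best possible with no complexity assumption. Give all $r$-subsets of $n$ variables independent random coefficients $\pm1$. By Hoeffding's inequality and a union bound, the maximum is at most $2n^{(r+1)/2}$ with probability at least $1/2$. Taking $k$ just above this value, we obtain $2^{\binom nr-1}/n!=2^{\Omega(k^{2r/(r+1)})}$ polynomials with maximum less than $k$, no two of which differ only by renumbering.

\section{Parameterized Complexity Results}\label{sec:param}

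In all the problems below the answer for $k=0$ is {\sc yes}. We start with a general upper bound. Only the tight relations affect its exponent.

\begin{theorem}\label{thm:upper}
Suppose that $\Gamma$ has a proper optimal mixture whose tight relations have degree at most $d$, where $d\ge1$. Then \CSPA{} has a compression of size $\tO(k^{2d/(d+1)})$. In polynomial time, the output can be decoded into a polynomial in $O(k)$ bits and a threshold for its maximum. In particular, the problem can be solved in time $2^{O(k)}|F|^{O(1)}$.
\end{theorem}
\begin{proof}
Let the mixture be $\pi=(\lambda_i,p_i)_i$, with $0<p_1<1$. Choose a rational $\beta>0$ such that $g_R(\pi)\ge\tau+\beta$ for every non-tight $R$. Let $f=f^*+f'$ count the satisfied constraints, where $f^*$ counts the tight ones and $f'$ counts the $m'$ others. Then
\[
\sum_i\lambda_if(p_i)\ge\tau m+\beta m'.
\]
If some $f(p_i)\ge\tau m+k$, answer {\sc yes}. Otherwise the inequality gives $m'\le k/\beta$ and $f(p_1)\ge\tau m-k/\lambda_1$.

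Apply Theorem~\ref{thm:bias} to $f^*$, with bias $p_1$ and parameter $k'=\lceil k+k/\lambda_1+k/\beta\rceil$. If $\max f^*\ge f^*(p_1)+k'$, then
\[
\max f\ge f(p_1)-m'+k'\ge\tau m+k,
\]
and we answer {\sc yes}. Otherwise we output the description of $f^*-f^*(0)$, the $O(k)$ non-tight constraints, and the threshold $\lceil\tau m+k\rceil-f^*(0)$. There are $O(k)$ variables in total, so the non-tight constraints take $O(k\log k)$ bits. The function $f^*-f^*(0)+f'$ is bounded by $k^{O(1)}$ in absolute value. Thus either the threshold has $O(\log k)$ bits or the answer is immediate.
\end{proof}

A language is \emph{closed under negation} if negating any argument of any of its relations gives a relation of the language. This is the usual setting of predicates applied to literals. For such a language, $\tau$ is the least density of a relation. Indeed, a uniform assignment attains this proportion on average, and no assignment does better on the formula consisting of all negation patterns of one sparsest constraint.

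\begin{theorem}\label{thm:exp}
\begin{enumerate}
\item[(i)] Let $\Gamma$ be closed under negation, and let $d$ be the largest degree of a relation of least density. If $d\ge2$, then \CSPA{} has compression exponent $2d/(d+1)$. In particular, for $r\ge2$, Max-$r$-SAT and Max-$r$-Lin2 above average have compression exponent $2r/(r+1)$.
\item[(ii)] For every $r\ge2$, \textsc{$r$-SAT-A($\pp m$)} has compression exponent $4/3$.
\item[(iii)] Max-Cut above $m/2$ and Max-Cut above the Edwards-Erd\H{o}s bound both have compression exponent $4/3$, the lower bound holding for connected simple graphs.
\end{enumerate}
\end{theorem}
\begin{proof}
We prove the upper bounds here and the lower bounds in Section~\ref{sec:lower}. For (i), and for Max-Cut above $m/2$, apply Theorem~\ref{thm:upper} with the single bias $1/2$.

For (ii), negate variables so that all unit clauses are positive. The formula is then a $\Gamma$-formula, where $\Gamma$ consists of all clauses of length at most $r$ except $(\bar x)$. Here $\tau=\pp$ by \cite{LS}. With bias $\pp$, the clauses $(x)$ and $(\bar x\vee\bar y)$ hold with probability $\pp=1-\pp^2$. Every other clause holds with probability at least $1-\pp^3>\pp$. So Theorem~\ref{thm:upper} applies with $d=2$.

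For the Edwards-Erd\H{o}s bound we use the kernel of Etscheid and Mnich \cite{EM}. In polynomial time it solves an instance or reduces it to one with $O(k)$ vertices, without increasing $k$. The required cut size is then $m/2+O(k)$, and the previous case applies.
\end{proof}

We turn to the dichotomy. Say that $\Gamma$ is \emph{closed under identification} if every non-empty relation obtained by identifying arguments of a relation of $\Gamma$ is again in $\Gamma$, up to the order of its arguments. This amounts to allowing repeated variables in a constraint, provided that the constraint can be satisfied.

Call $\Gamma$ \emph{polar} if each of its relations contains a constant tuple, but neither of the two constant assignments satisfies all its relations. Let $\Gamma^\circ$ be the set of relations of $\Gamma$ that contain exactly one constant tuple. A relation is \emph{supermodular} if its indicator function is supermodular.

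\begin{theorem}\label{thm:dich}
Let $\Gamma$ be closed under identification. Suppose that
\begin{enumerate}
\item $\Gamma$ is polar,
\item some relation of $\Gamma^\circ$ omits two complementary tuples, and
\item some relation of $\Gamma^\circ$ is not supermodular.
\end{enumerate}
Then \CSPA{} is NP-hard for $k=1$. If any of the three conditions fails, then it can be solved in time $2^{O(k)}|F|^{O(1)}$.
\end{theorem}
\begin{proof}
Suppose first that $\Gamma$ is not polar. If one constant assignment satisfies all relations, then $\tau=1$ and the problem is trivial. Otherwise some relation contains no constant tuple. Since $\tau>0$, every optimal mixture is then proper, and Theorem~\ref{thm:upper} applies.

From now on $\Gamma$ is polar. Identifying all arguments gives both $(x)$ and $(\bar x)$, so $\tau\le1/2$. The better of the two constant assignments shows that $\tau=1/2$.

If Condition 2 fails, every relation of $\Gamma^\circ$ has density at least $1/2$. The mixture with biases $0,\frac12,1$ and weights $\frac14,\frac12,\frac14$ is then optimal and proper, and Theorem~\ref{thm:upper} applies again.

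Suppose that Condition 3 fails, and let $m'$ constraints use relations outside $\Gamma^\circ$. One of the constant assignments satisfies at least $(m+m')/2$ constraints, so we may assume that $m'<2k$. Try all assignments to the $O(k)$ variables of these $m'$ constraints. Each leaves a supermodular function, which can be maximized in polynomial time \cite{GLS}.

Finally, suppose that all three conditions hold. In the relation of Condition 2, identify the arguments on which one of the two omitted tuples is $0$, and separately those on which it is $1$. This gives $x\wedge y$ or $\bar x\wedge\bar y$. By symmetry we may assume that it gives $x\wedge y$.

We reduce from deciding whether a non-empty graph $G$ has an independent set of size $\theta$. There is a variable $x_v$ for each vertex, and there are two further variables $x_{\rm lo}$ and $x_{\rm hi}$. The formula consists of \emph{gadgets} of two constraints each. The \emph{excess} of a gadget is the number of its satisfied constraints minus one, so $\sat(F)-m/2$ is the largest total excess. We use three kinds of gadgets, all of which have excess zero on both constant assignments.
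\begin{itemize}
\item The pair $(x),(\bar y)$ has excess $x-y$.
\item The pair $(x\wedge y),(\bar x)$ has excess $-x(1-y)$.
\item Let $R\in\Gamma^\circ$ be non-supermodular. For some two arguments and some values of the others, its mixed second difference is negative. Put $x_u,x_v$ in these two arguments, and put $x_{\rm lo}$ or $x_{\rm hi}$ in each other argument, according as its value is $0$ or $1$. Add $(x_{\rm hi})$ if $R$ contains the all-zero tuple, and $(\bar x_{\rm hi})$ otherwise. When $(x_{\rm lo},x_{\rm hi})=(0,1)$, the excess is an integer affine function minus $\gamma x_ux_v$, for an integer $\gamma\ge1$.
\end{itemize}
Take a gadget of the third kind for each edge $uv$. Gadgets of the first kind with excess $\pm(x_v-x_{\rm lo})$ and $\pm(x_{\rm hi}-x_{\rm lo})$ let us adjust the affine part freely. We use them to make the total excess at $(x_{\rm lo},x_{\rm hi})=(0,1)$ equal to
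\[
\gamma\Bigl(\sum_vx_v-\sum_{uv\in E(G)}x_ux_v-\theta+1\Bigr).
\]
This can be positive if and only if $G$ has an independent set of size $\theta$.

Let $M$ exceed the number of gadgets used so far. For every $v$, add $M$ gadgets of the second kind for each of the inequalities $x_{\rm lo}\le x_v$ and $x_v\le x_{\rm hi}$. An assignment violating one of them has negative total excess. Any other assignment is constant or has $(x_{\rm lo},x_{\rm hi})=(0,1)$. Hence $\sat(F)\ge m/2+1$ if and only if $G$ has an independent set of size $\theta$.
\end{proof}

\section{Proof of the Lower Bounds in Theorem \ref{thm:exp}}\label{sec:lower}

We pack $N^d$ instances of Max-Cut into a polynomial on $d$ groups of $N$ blocks of variables, following the scheme of Dell and Marx \cite{DM}. The difficulty is to keep the maximum within about $N^{(d+1)/2}$ of the mean. This allows only a weak penalty for using several blocks of a group. We compensate by giving the instances random signs, so that they cancel when many blocks are used. The signs are guessed co-nondeterministically, a device introduced into compositions by Kratsch \cite{Kra}.

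Fix $d\ge2$, and let $N,s\ge2$. For $j\in[N]^d$, let $G_j$ be a graph with at most $s$ vertices and at most $s$ edges, and put $\mu=\max_j\mc(G_j)$. Let $A_j$ be the edge-vertex incidence matrix of an orientation of $G_j$, padded with zeros to size $s\times s$. The maximum of $|\xi^\top A_j\xi'|$ over $\xi,\xi'\in[-1,1]^s$ is attained at sign vectors and equals $2\mc(G_j)\le2s$.

For $i\in[d]$ and $l\in[N]$, take two vectors $x^+_{il},x^-_{il}$ of $s$ bits each, and put $\xi_{il}=x^+_{il}-x^-_{il}$. Take also bits $y_{i0},\dots,y_{iN}$. Given signs $\varepsilon_j$, define $h=T-W\Pi$, where
\begin{align*}
T&=\sum_{j\in[N]^d}\varepsilon_j\,\bigl(\xi_{1j_1}^\top A_j\,\xi_{2j_2}\bigr)\prod_{i=3}^d\xi_{ij_i}(1),\\
\Pi&=\sum_{i,l}\Bigl[y_{i,l-1}(1-y_{il})+(1-y_{il}+y_{i,l-1})\sum_{e=1}^s\bigl(x^+_{il}(e)+x^-_{il}(e)\bigr)\Bigr].
\end{align*}
Here $W$ is an even integer, within a constant factor of the least one satisfying
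\[
W^2\ge32s^2N^{d-1}\bigl(d\ln(N3^s)+1\bigr).
\]
Put $\kappa=WNs$, so that $\kappa\le N^{(d+1)/2}s^{O(1)}\sqrt{\log N}$. The polynomial $h$ has $O(Ns)$ variables. The polynomial $\Pi$ is non-negative and has $O(Ns)$ terms, all with coefficient $\pm1$.

\begin{lemma}\label{lem:comp}
We have $\max h\ge2\mu$ for all choices of the signs $\varepsilon_j$, and equality holds for some choice.
\end{lemma}
\begin{proof}
Choose $j$ with $\mc(G_j)=\mu$. Set $y_{il}=1$ exactly when $l\ge j_i$, and set $x^\pm_{il}=0$ for $l\ne j_i$. Then $\Pi=0$, and the remaining variables can be chosen to make $T=2\mu$.

For an arbitrary assignment, let $\alpha$ be the largest number of non-zero vectors $\xi_{il}$ with a common index $i$. If $\alpha\le1$, then $h\le T\le2\mu$.

In general $\Pi\ge\alpha-1$. To see this, fix an index $i$ attaining $\alpha$. Every non-zero $\xi_{il}$ contributes at least $1$ to $\Pi$, unless the sequence $y_{i0},\dots,y_{iN}$ rises at $l$. Every fall of the sequence also contributes $1$, and the number of rises is at most one more than the number of falls.

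Now choose the signs at random. At most $(N3^s)^{d\alpha}$ collections $(\xi_{il})$ have a given value of $\alpha\ge2$. For each of them, $T$ is a sum of at most $\alpha^d$ terms with independent signs and absolute value at most $2s$. Hoeffding's inequality and $\alpha\le N$ give
\[
\Pr[T>W\alpha/2]\le\exp\Bigl(-\frac{\alpha W^2}{32s^2N^{d-1}}\Bigr)\le(N3^s)^{-d\alpha}e^{-\alpha}.
\]
As $\sum_{\alpha\ge1}e^{-\alpha}<1$, some choice of signs makes $T\le W\alpha/2\le W\Pi$ whenever $\alpha\ge2$. For this choice, $\max h=2\mu$.
\end{proof}

Let $1\le\theta\le s$. For each problem in Theorem~\ref{thm:exp} we construct, from the graphs and a choice of signs, an instance with the following property:
\begin{quote}
$(*)$ The parameter is $O(\kappa)$. If $\mu\ge\theta$, the answer is {\sc yes} for every choice of signs. If $\mu<\theta$, it is {\sc no} for some choice.
\end{quote}
It is enough to produce a question of the form ``is the optimum at least $t$?'' in which $t$ exceeds the guaranteed value $b$ by at most $O(\kappa)$. Since the optimum is an integer and is at least $b$, the parameter $k=\max\{0,\lfloor\lceil t\rceil-b\rfloor\}$ expresses the same question.

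\medskip
\noindent{\bf Part (i).}
Replace every bit by $(1+z)/2$ for a sign $z$. Then $2^dT$ becomes a homogeneous $d$-polynomial. The polynomial $-2^dW\Pi$ becomes $R_0-c_0$, where $0\le c_0=O(\kappa)$ and $R_0$ is a $2$-polynomial with even coefficients. Their absolute values add up to a number $W'=O(\kappa)$.

Take new signs $w_0,\dots,w_d$. Multiply each term of $R_0$ of degree $e$ by $w_1\cdots w_{d-e}$, and then add $W'\Phi$, where $\Phi=\sum_{l=0}^d\prod_{i\ne l}w_i$. Call the result $R_1$, and put $H=2^dT+R_1$. All terms of $H$ have degree exactly $d$.

The maximum of $H$ is attained with all $w_i=1$. Indeed, if $\Phi\le d-1$, setting all $w_i=1$ gains at least $2W'$ from $\Phi$ and loses at most $2W'$ elsewhere. If $\Phi=d+1$, all $w_i$ are equal. They can equal $-1$ only when $d$ is even, and then we may negate all variables. Consequently,
\begin{equation}\label{eq:H}
\max H=2^d\max h+c_0+(d+1)W'.
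\end{equation}

Let $R\in\Gamma$ have density $\tau$, degree $d$ and arity $r$. Write its indicator in signs, and let $\hat R_I\ne0$ be a coefficient with $|I|=d$. To represent a monomial $\pm z_S$ with $|S|=d$, put the variables of $S$ in the positions $I$ and new variables in the other positions. Take the $2^{r-1}$ negation patterns of this constraint that have a prescribed parity on $I$. All other non-constant terms cancel, so the number of satisfied constraints is $2^{r-1}(\tau\pm|\hat R_I|z_S)$, with the sign determined by the parity.

Repeating this according to the coefficients of $H$ gives a $\Gamma$-formula with
\[
\sat(F)-\tau m=2^{r-1}|\hat R_I|\max H.
\]
By (\ref{eq:H}) and Lemma~\ref{lem:comp}, the question whether $\max h\ge2\theta$ gives an instance with property $(*)$.

\medskip
\noindent{\bf Part (ii).}
Take $d=2$, and let $h$ have $n$ variables. All its coefficients are at most $W$ in absolute value. Add $2n$ new bits, let $a=\lfloor3\pp n\rfloor$, and put
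\[
f=h-W\Bigl(\sum_{i=1}^{3n}x_i-a\Bigr)^2,
\]
reduced to multilinear form, where $x_1,\dots,x_{3n}$ are all the bits. Since $n\le a\le2n$, the new bits can always make the square vanish. Hence $\max f=\max h$.

The linear coefficients of $f$ are positive and its quadratic coefficients are negative. So, up to a constant, $f$ counts the satisfied clauses of a UCF formula $F$ made of clauses $(x_i)$ and $(\bar x_i\vee\bar x_l)$. Each of these holds with probability $\pp$ under bias $\pp$, and therefore
\[
\sat(F)-\pp m=\max h-f(\pp).
\]
Under this bias, $T$ has mean zero, $\Pi$ has mean $O(Ns)$, and the square has mean $O(n)$. Thus $|f(\pp)|=O(\kappa)$, and $(*)$ follows.

\medskip
\noindent{\bf Part (iii).}
Take $H=4T+R_1$ from Part (i) with $d=2$, and let it have $n$ variables. The coefficients of $4T$ lie in $\{0,\pm1\}$. Those of $R_1$ are even, and their absolute values add up to $O(\kappa)$. Add $n$ new signs and put
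\[
T'=4T-\sum_{u<v}z_uz_v=4T+n-\tfrac12\Bigl(\sum_uz_u\Bigr)^2,
\]
with sums over all $2n$ signs. Then $\max(T'+R_1)=\max H+n$. Also $T'=-\sum_{u<v}m_{uv}z_uz_v$ with $m_{uv}\in\{0,1,2\}$.

Replace each $z_u$ by two vertices carrying signs $z'_u,z''_u$. Write $\bar z_u=(z'_u+z''_u)/2$ and $\tilde z_u=(z'_u-z''_u)/2$. Between the pairs for $u$ and $v$, put no edges if $m_{uv}=0$ and all four edges if $m_{uv}=2$. If $m_{uv}=1$, put the parallel or the crossed perfect matching, according as a further guessed sign $\eta_{uv}$ is $1$ or $-1$. The negative of the sum, over these edges, of the product of the end signs is
\[
2T'(\bar z)-2\sum_{m_{uv}=1}\eta_{uv}\tilde z_u\tilde z_v.
\]
Let $\Psi$ be this expression plus $2R_1(\bar z)+Y\sum_uz'_uz''_u$, where $Y$ is an integer within a constant factor of the least one with $Y^2\ge2n(1+\ln4n)$.

At most $(4n)^a$ vectors $\tilde z$ have exactly $a$ non-zero entries. For each of them with $a\ge1$, and for random $\eta$, Hoeffding's inequality gives
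\[
\Pr\Bigl[-\sum\eta_{uv}\tilde z_u\tilde z_v>Ya\Bigr]\le e^{-Y^2}\le(4n)^{-a}e^{-a}.
\]
So for some $\eta$ none of these events occurs. Note that $\sum z'_uz''_u=2n-2a$, and that $(T'+R_1)(\bar z)\le\max H+n$ by multilinearity. It follows that
\[
\max\Psi\ge2(\max H+n)+2Yn
\]
for every $\eta$, with equality for some $\eta$.

The part $2R_1(\bar z)+Y\sum z'_uz''_u$ is a sum of $O(\kappa)$ terms of the form $\pm zz'$, where $z,z'$ are the signs of two vertices. Represent each term by a path between these vertices, with new inner vertices. Use a path of length two for $+zz'$ and one of length three for $-zz'$. After optimizing the inner signs, the negative of the sum of the edge products is $1+zz'$ or $2-zz'$, respectively. Finally, join the components by $O(n)$ bridges, each of which adds one to the maximum cut.

We obtain a connected simple graph $G$ with $2\mc(G)-m=\max\Psi+c_1$, for a known number $c_1=O(\kappa)$. Together with (\ref{eq:H}) and Lemma~\ref{lem:comp}, this proves $(*)$ for the bound $m/2$. It also proves $(*)$ for the Edwards-Erd\H{o}s bound, which is larger.

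\medskip
\noindent{\bf Conclusion.}
Suppose that one of the problems has a compression of size $O(k^{2d/(d+1)-\delta})$, where $d=2$ in Parts (ii) and (iii), and where we may assume $0<\delta<1$. Consider at most $N^d$ instances of the NP-complete problem Max-Cut, each of bounded length. By adding disjoint edges we may give them a common threshold $\theta$, and by repeating instances we may assume that there are exactly $N^d$. Let $s$ bound $\theta$ and the numbers of vertices and edges; it can be taken linear in the length bound.

Guess the signs, construct the instance of $(*)$, and compress it. The construction takes polynomial time, since all multiplicities are polynomially bounded. The output has at most
\[
N^{d-\delta(d+1)/2}\,s^{O(1)}\log N
\]
bits. This is $O(N^d)$ when $N$ is a sufficiently large fixed power of $s$. By $(*)$, all outputs are {\sc yes}-instances if and only if one of the Max-Cut instances is. Lemma~\ref{lem:dvm} now gives \coll. \qed

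\section{Discussion}\label{sec:disc}

Theorem~\ref{thm:code} also has a counting consequence. Up to isomorphism, the number of graphs without isolated vertices that satisfy $\mc(G)<m/2+k$ is $2^{k^{4/3+o(1)}}$. The upper bound follows by applying the theorem to $-\sum_{uv\in E(G)}z_uz_v$. The lower bound is given by random graphs on $\Theta(k^{2/3})$ vertices. The theorem bounds the number of these graphs without giving a structural description of them.

Our upper bounds count bits. The decoded instance has $O(k)$ variables but may still have order $k^2$ constraints. Our lower bounds exclude kernels with $O(k^{2r/(r+1)-\delta})$ constraints for Max-$r$-SAT above average, unless \coll. We do not know whether a kernel with $\tO(k^{2r/(r+1)})$ constraints exists when every constraint has to be listed explicitly.

Theorem~\ref{thm:upper} gives an exponent below $2$ for every language with a proper optimal mixture. We have proved matching lower bounds only in the cases of Theorem~\ref{thm:exp}, and the exponent of a general language remains to be determined. It is also open whether Theorem~\ref{thm:dich} extends to languages that are not closed under identification, or to larger domains.

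\end{document}
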